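# Steady State of Random Threshold Networks: Connectivity and a Sharp First Order Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the steady state activity of a sparse random network of noisy excitatory neurons jumps at a sharply defined connectivity. The result holds at low temperature for a quenched network with any fraction of reciprocal synapses, so it does not require detailed balance. It follows from a self-averaging property that holds at every temperature. For fully asymmetric networks we determine exactly which thresholds and temperatures give a first order transition. For symmetric networks with integer threshold, the low temperature transition point is the orientability threshold of random graphs.

---

Barabási [1] argued from a mean field theory and simulations that the activity of a random threshold network changes discontinuously with its connectivity. He also reported that the discontinuity survives when the synapses are asymmetric. Mean field equations of this type describe diluted asymmetric networks over finite times [2], and they predict bistability and hysteresis [3]. Much is known about related noiseless problems, such as bootstrap percolation [4] and the fixed points of sparse Boolean networks [5].

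The closest rigorous results for noisy dynamics are those of Chatterjee and Durrett [6] and Nam [7] on the threshold contact process, whose silent state is absorbing. They show that a large activity can survive for an exponentially long time on a random graph, while a small one dies out quickly. These results concern metastable states.

With spontaneous firing the network has a unique steady state, which must choose between two long-lived states. Without detailed balance there is no explicit free energy that makes this choice. Even the existence of a single transition point is not automatic, since irreversible lattice dynamics can keep two phases stable over an interval of parameters [8].

Here we show that the choice is made at a nonrandom connectivity, within a window that vanishes for large networks. To our knowledge this is the first proof of a sharp first order transition in the steady state of a sparse irreversible threshold network. The central step is that clamping a small fraction of the neurons does less than a small change of connectivity, however long one waits.

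Take $N$ neurons, a mean degree $c$ and a reciprocity $r\in[0,1]$. Each ordered pair receives a one-way synapse with probability $1-e^{-(1-r)c/N}$. Each unordered pair receives a two-way synapse with probability $1-e^{-rc/N}$. All choices are independent and are made once. We set $J_{ij}=1$ if a synapse leads from $i$ to $j$, and $J_{ij}=0$ otherwise.

The connectivity is $\rho=1-e^{-c/N}\simeq c/N$. For $r=1$ the matrix $\mathbf J$ is symmetric, and for $r=0$ its entries are independent. Superposing independent networks adds their parameters $c$.

The dynamics is that of Ref. [1]. The states $s_i\in\{0,1\}$ are updated synchronously, and a neuron with $m=\sum_jJ_{ji}s_j$ active inputs fires with probability

$$P(m)=\frac12\Big[1+\tanh\frac{m-\theta}{T}\Big]=\frac1{1+e^{-\beta(m-\theta)}},\qquad \beta=\frac2T, \tag{1}$$

where $\theta,T>0$. We realize (1) by comparing $P(m)$ with independent uniform noise variables. At fixed noise, adding synapses or active neurons can only increase all later states.

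Each network has a unique stationary distribution $\pi$. We write $x=x(c)$ for the activity $N^{-1}\sum_is_i$ in this steady state. The abbreviation whp means with probability tending to one as $N\to\infty$, over both the network and its state, uniformly for $c$ in compact subsets of $(0,\infty)$. Such a statement therefore holds in the steady state of all but a vanishing fraction of individual networks. Our main result is the following.

**Theorem 1.** *Let $\theta\ge2$. There are positive constants $T_0,b,C_0$, depending only on $\theta$, such that for all $T<T_0$ and $r\in[0,1]$ there is a nonrandom sequence $c_N\in[b/4,C_0]$ with the following property. For every $\epsilon>0$, whp*

$$x\le u\quad\text{if }c\le c_N-\epsilon,\qquad\qquad x>b\quad\text{if }c\ge c_N+\epsilon,$$

*where $u=7e^{-2(\theta-1)/T}<b/2$.*

***Steady state behavior—*** We first show that the activity is self-averaging at all temperatures. Let $\mu_N(c)$ be the smallest median of $x(c)$. It is nonrandom and nondecreasing in $c$.

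**Theorem 2.** *For all $\theta,T,\epsilon>0$, all $r\in[0,1]$ and $c>\epsilon$, whp*

$$\mu_N(c-\epsilon)-\epsilon\le x(c)\le\mu_N(c+\epsilon)+\epsilon .$$

The proof combines two lemmas. Clamp $k$ given neurons on and $l$ others off at all times, and start the remaining, free neurons in the active state. Let $a_c(k,l;v)$ be the probability that the activity at time $t$ is at least $v$. It increases with $k$ and decreases with $l$.

Both lemmas are uniform in $v$, in $t$, and in $c\le C$ for any fixed $C$. They therefore pass to the steady state when $t\to\infty$ at fixed $N$. Put $M=\lfloor\delta N\rfloor$.

**Lemma 1.** *Let $0<\delta<1/4$ and $\eta>0$. For large $N$, either $a_c(0,M;v)\le\eta$ or $a_c(M,0;v)\ge1-\eta$.*

We use Bourgain's theorem [9,10] in the following form. Let $f$ be a $\{0,1\}$-valued function of independent, identically distributed variables $\omega_i$ with values in a finite set. Let $I(f)$ be the sum over $i$ of the probability that resampling $\omega_i$ changes $f$. If $I(f)\le K$ and $\eta\le\mathbb Ef\le1-\eta$, there are $L$ and $\tau>0$, depending only on $K$ and $\eta$, such that

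$$\Pr\big[\,\exists S:\ |S|\le L,\ \big|\mathbb E[f\mid\omega_S]-\mathbb Ef\big|\ge\tau\,\big]\ge\tau. \tag{2}$$

The overall strategy follows Friedgut [9], and averaging over the number of clamps is in the spirit of pinning arguments [11].

*Proof.* We drop $c$ and $v$ from the notation and set $q=\lfloor\sqrt N\rfloor$. There are three steps.

(i) Average over $0\le k,l<M$. By telescoping, $a(k,l)-a(k,l+1)$ has average at most $1/M$, and $a(k+q,l)-a(k,l+q)$ has average at most $2q/M$. By Markov's inequality, some pair $(k,l)$ satisfies both

$$a(k,l)-a(k,l+1)\le\frac3M,\qquad a(k+q,l)-a(k,l+q)\le\frac{6q}M. \tag{3}$$

Fix this pair, and let $f$ indicate that the activity at time $t$ is at least $v$. If the lemma fails, then $\eta\le\mathbb Ef\le1-\eta$, because $a(0,M)\le a(k,l)\le a(M,0)$.

(ii) For each free neuron $i$, let $\omega_i$ consist of its noise up to time $t$ and three independent random sets:

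- its clamped inputs, each chosen with probability $\rho$;
- its free one-way inputs, each chosen with probability $1-e^{-(1-r)c/N}$;
- a set $E_i$ of free neurons, each chosen with probability $1-e^{-rc/(2N)}$.

Self-choices are ignored. Free neurons $i,j$ share a two-way synapse if $j\in E_i$ or $i\in E_j$. This reproduces the model, and the $\omega_i$ are independent and identically distributed. The noise matters only through comparisons with $P(0),\dots,P(N-1)$, so they can be taken to have finitely many values.

Let $f_i$ be the value of $f$ when $i$ is also clamped off. Then $f_i\le f$, and $f_i$ does not depend on $\omega_i$. Resampling $\omega_i$ thus changes $f$ with probability at most $2\,\mathbb E(f-f_i)\le6/M$. Hence $I(f)\le7/\delta$, and (2) applies.

(iii) Whp all $|E_i|\le\log N$. Then for $|S|\le L$ the set $S\cup\bigcup_{i\in S}E_i$ lies in a set $R$ of $q$ free neurons. Every synapse recorded in $\omega_S$ ends in $R$, so $\omega_S$ has no effect once $R$ is clamped.

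Clamping $R$ off gives $\mathbb E[f\mid\omega_S]\ge a(k,l+q)$. With $R$ clamped on, we may erase the synapses recorded in $\omega_S$, and drawing them afresh can only increase $f$. This gives $\mathbb E[f\mid\omega_S]\le a(k+q,l)$.

The mean $\mathbb Ef$ lies between the same bounds. By (3), whp every such $S$ has $|\mathbb E[f\mid\omega_S]-\mathbb Ef|\le6q/M\to0$. This contradicts (2). ∎

**Lemma 2.** *For every $\epsilon>0$ and all sufficiently small $\delta>0$,*

$$a_c(M,0;v+\epsilon)\le a_{c+\epsilon}(0,M;v)+o(1). \tag{4}$$

Comparing two perturbations in this way is familiar from percolation [12]. The difficulty here is that a clamp acts at every time, whereas a new synapse is useless whenever its source is silent. We draw the new synapses from isolated neurons, whose spontaneous firing is independent of everything else.

*Proof.* (i) *Reduction to single extra inputs.* Start with the $M$ neurons clamped on. Repeatedly add to this set a neuron that has at least two inputs from it, and call the final set $R$. Clamping all of $R$ on increases the activity.

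Call a pair connected if it carries any synapse. Pairs are connected independently, each with probability at most $2C/N$. If $M$ neurons are added, they form with the original ones a set of $2M$ neurons containing at least $2M$ connected pairs. The probability of this is at most

$$\binom NM\binom{2M^2}{2M}\Big(\frac{2C}N\Big)^{2M}\le(4e^3C^2\delta)^M,$$

which tends to zero for small $\delta$. Thus $|R|\le2M$ whp.

The out-degrees satisfy $\sum_id_i^2\le2(C+1)^2N$ whp, by Chebyshev's inequality. The Cauchy–Schwarz inequality then gives, for all sets $S$,

$$\sum_{i\in S}d_i\le(C+1)\sqrt{2N|S|}. \tag{5}$$

Let $V$ be the complement of $R$, and let $B\subset V$ be the set of neurons with an input from $R$. Each has exactly one such input, and $|B|\le2(C+1)\sqrt\delta\,N$ by (5).

The sets $R$ and $B$ are determined by the synapses that touch $R$. Given these sets, the network $H$ inside $V$ has its unconditioned law. By symmetry we may replace $B$ by a uniform subset of $V$ of the same size, independent of $H$.

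We now compare two systems on $V$. The first is $H$ with one permanently active extra input at each neuron of $B$. The second is $H\cup H'$, where $H'$ is an independent network with parameter $\epsilon$. The second system is the network at $c+\epsilon$ with $|R|\ge M$ neurons clamped off.

(ii) *Several noisy inputs beat one permanent input.* Put $Q=1-P$ and $\lambda=Q(1)/Q(0)<1$. From (1), $e^{-\beta}\le Q(m+1)/Q(m)\le\lambda$ for all $m\ge0$. Let $Y$ be binomial with parameters $D$ and $P(0)$. Then

$$\mathbb E\,Q(m+Y)\le\big(e^\beta\Pr[Y\le1]+\lambda\big)\,Q(m+1).$$

We can therefore fix $D=D(\theta,T)$ such that

$$\mathbb E\,P(m+Y)\ge P(m+1)\qquad\text{for all }m\ge0. \tag{6}$$

(iii) *Supplying the inputs.* Since $|V|\ge N/2$, whp $H$ has a set $Z$ of $\lfloor e^{-2C}N/4\rfloor$ isolated neurons. Choose $Z$ using $H$ alone and put $W=V\setminus Z$, so that $N/4\le|W|\le N$.

Each neuron of $Z$ independently sends exactly one $H'$-synapse into $W$ with probability at least $\epsilon e^{-\epsilon}/5$. In that case its target is uniform in $W$. Call a neuron of $W$ *supplied* if it is the target of at least $D$ such neurons.

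We are throwing at least a constant times $N$ balls into between $N/4$ and $N$ bins. Hence whp at least $\gamma N$ neurons are supplied, where $\gamma>0$ depends on $C,\epsilon,D$ but not on $\delta$.

Given $H$ and their sizes, both the supplied set and $B\cap W$ are uniform subsets of $W$. If $2(C+1)\sqrt\delta\le\gamma$, we can couple them so that whp all of $B\cap W$ is supplied. Keep $D$ of these synapses for each neuron of $B\cap W$, directed toward that neuron. Delete the rest of $H'$, which lowers the activity of the second system.

The sources of the retained synapses now have no inputs and one output each. They are active at time zero, and afterwards they fire independently with probability $P(0)$. Set aside these sources and $B\cap Z$. Together they number at most $D|B|$, and all are isolated in $H$.

In either system the remaining neurons form a Markov chain with conditionally independent updates. By (6), the firing probabilities in the second chain are at least those in the first. The chains can therefore be coupled so that the second stays above the first for all time.

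The number of active neurons in the clamped network thus exceeds that in the second system by at most $|R|+D|B|$. For small $\delta$ this is at most $\epsilon N$. All the exceptional events concern the wiring alone, so the error in (4) does not depend on $t$. ∎

*Proof of Theorem 2.* Put $p(c,v)=\Pr[x(c)\ge v]$. Apply Lemma 1 at $c+\epsilon$, and Lemma 2 at both $c$ and $c+\epsilon$. For every $\eta>0$ and large $N$, uniformly in $c\le C$ and $v$, we obtain

$$p(c,v+\epsilon)\le\eta\qquad\text{or}\qquad p(c+2\epsilon,v-\epsilon)\ge1-\eta. \tag{7}$$

Let $\eta<1/2$. The choice $v=\mu_N(c+2\epsilon)+2\epsilon$ excludes the second alternative and bounds $x(c)$ from above. The choice $v=\mu_N(c)-\epsilon$ excludes the first and bounds $x(c+2\epsilon)$ from below. Renaming $c$ and $\epsilon$ gives the theorem. ∎

***Phase transition—*** We now prove Theorem 1. Let $e(S)$ count the connected pairs inside $S$, and put $e(S\to R)=\sum_{i\in S,j\in R}J_{ij}$. A pair contributes twice to the latter only if it lies in $S\cap R$. Hence

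$$e(S\to R)\le e(S\cup R)+e(S\cap R). \tag{8}$$

(a) *Large connectivity selects the active state.* Put $\alpha=1/(8\theta)$. For a large constant $c=C_0$, whp every set $S$ of at least $\alpha N$ neurons gives at least $\theta+1$ inputs to each of at least $3N/4$ neurons.

Indeed, otherwise some $R$ of size $\lceil N/4\rceil$ has $e(S\to R)<(\theta+1)|R|$. For fixed $S,R$, at least $\alpha N^2/9$ unordered pairs independently carry a synapse from $S$ to $R$, each with probability at least $\rho$. For large $C_0$, Chernoff's inequality bounds the failure probability by $e^{-\alpha C_0N/80}$, which beats the $4^N$ choices of $S,R$.

On such a network, the activity can leave $[\alpha,1]$ only if at least $N/4$ of these well-driven neurons fail to fire. This has probability at most $2^Ne^{-\beta N/4}$. From any state, spontaneous firing brings the activity into $[\alpha,1]$ with probability at least

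$$P(0)^{\alpha N+1}\ge P(0)\,2^{-N}e^{-\beta N/8}.$$

In the steady state the probability currents into and out of this set are equal. Therefore

$$\pi(x<\alpha)\le\frac{(4e^{-\beta/8})^N}{P(0)}\to0\qquad\text{for }\beta\ge12 .$$

(b) *A range of activities is forbidden.* Let $c\le C=C_0+1$. There is $b\in(0,\alpha)$, depending only on $C$, such that whp

$$e(S)\le1.1\,|S|\qquad\text{whenever }|S|\le3bN. \tag{9}$$

This follows from the union bound $\sum_{1\le n\le3bN}\big[e\,(eC)^{1.1}(n/N)^{0.1}\big]^n$, which tends to zero for small $b$. Estimates of this kind also underlie the extinction results of Refs. [6,7].

Let the active set $S$ be nonempty with $|S|\le bN$. Let $n_2$ neurons have exactly two active inputs, and let $n_3$ have at least three. Then $n_2+n_3<2|S|$. Otherwise (8) and (9), applied to $2|S|$ of these neurons, would give $4|S|\le3.3|S|$.

Applying (8) and (9) to all of them gives $2n_2+3n_3\le1.1(|S|+n_2+n_3)$, so

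$$n_2/2+n_3\le\tfrac23|S|.$$

This also holds for empty $S$. Since $\theta\ge2$, we have $P(2)\le1/2$ and $P(1)\le u/7$. By Chebyshev's inequality, if $x(t)\le b$ then, with probability $1-O(1/N)$,

$$x(t+1)\le\tfrac23x(t)+\tfrac27u .$$

Choose $T_0$ so that $\beta\ge12$ and $u<b/2$ for $T<T_0$. The right side then maps $[0,b]$ into itself and has fixed point $6u/7$. So a number of steps independent of $N$ takes the activity from $[0,b]$ into $[0,u]$ whp. Stationarity gives $\pi(x\le b)\le\pi(x\le u)+o(1)$, and hence

$$\Pr[u<x(c)\le b]\to0\qquad\text{uniformly in }c\le C. \tag{10}$$

(c) *The gap is crossed at one point.* At $c=b/4$, whp a fraction at most $b/4+o(1)$ of the neurons have any input. The others fire with probability $P(0)<b/14$, so $x\le b$ whp. Together with (a), this shows that

$$c_N=\sup\{c:\Pr[x(c)>b]\le1/2\}$$

lies in $[b/4,C_0]$ for large $N$.

Take $v=(u+b)/2$, and $\epsilon$ so small that $v\pm\epsilon\in(u,b)$. If $c\le c_N-3\epsilon$, then (10) gives $p(c+2\epsilon,v-\epsilon)\le1/2+o(1)$. By (7) and (10), $x(c)\le u$ whp.

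Conversely, $p(c_N+\epsilon,v+\epsilon)>1/2$. By (7) and (10), $x(c_N+3\epsilon)>b$ whp, and larger $c$ follow by monotonicity. This proves Theorem 1. ∎

***Mean field theory—*** For $r=0$, Theorem 2 gives the form of the transition at all temperatures. As $N\to\infty$, the mean field map of Ref. [1] becomes $x\mapsto\phi(cx)$, where

$$\phi(y)=e^{-y}\sum_{m\ge0}\frac{y^m}{m!}P(m).$$

Its fixed points correspond, through $y=cx$, to the solutions of $g(y)=c$ with $g(y)=y/\phi(y)$. We say that the map *folds* if $y\phi'(y)>\phi(y)$ for some $y>0$.

**Theorem 3.** *Let $r=0$ and $T>0$. The map folds exactly when $\theta>\theta_c(T)$, where $\max(1,T)\le\theta_c(T)<\infty$ and $\theta_c(T)\to1$ as $T\to0$.*

*(a) If $\theta\le\theta_c(T)$, the fixed point is unique and continuous in $c$, and $x(c)$ converges to it in probability.*

*(b) If $\theta>\theta_c(T)$, there are three fixed points for $c$ in an interval $(c_-,c_+)$, and there is a nonrandom $c_N\in[c_-,c_+]$ with the following property. For every $\epsilon>0$, whp $x(c)$ is within $\epsilon$ of the lowest fixed point if $c\le c_N-\epsilon$, and within $\epsilon$ of the highest if $c\ge c_N+\epsilon$. The jump at $c_N$ is bounded away from zero.*

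*Proof.* (i) *The shape of $g$.* The coefficient of $y^m/m!$ in $e^y\phi''(y)$ is $P(m+2)-2P(m+1)+P(m)$. It has the sign of $\theta-1-m$, by the identity

$$\tanh(z+h)+\tanh(z-h)=\frac{2\sinh2z}{\cosh2z+\cosh2h}.$$

By Descartes' rule, $\phi''$ changes sign at most once on $(0,\infty)$, from positive to negative.

Put $\psi=\phi-y\phi'$, so that $g'=\psi/\phi^2$, $\psi(0)>0$ and $\psi'=-y\phi''$. Since $g(y)\to\infty$, there are two possibilities. Without a fold, $g$ is strictly increasing. With a fold, it strictly decreases on one interval $[y_1,y_2]$ and strictly increases on either side. We set $c_-=g(y_2)$ and $c_+=g(y_1)$.

(ii) *The critical curve.* We have $y\phi'/\phi=\langle m\rangle-y$, where the average has weights $P(m)y^m/m!$. Raising $\theta$ multiplies these weights by an increasing function of $m$, so it increases $\langle m\rangle$. Moreover $\langle m\rangle\to ye^\beta$ as $\theta\to\infty$. The values of $\theta$ with a fold thus form an open half-line $(\theta_c,\infty)$.

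If $\theta\le1$, then $\phi$ is concave and there is no fold. If $\theta\le T$, then $\beta m\,Q(m)\le1$ for real $m>0$, because $z\le1+e^{z-2}$. Hence $P(m)/m$ is nonincreasing. The coefficient of $y^m/m!$ in $e^y\psi$ is $P(0)$ for $m=0$ and $mP(m-1)-(m-1)P(m)\ge0$ for $m\ge1$. Again there is no fold.

For fixed $\theta>1$, $\phi$ converges as $T\to0$ to a function that is positive for $y>0$ and is $O(y^2)$ at the origin. So $\phi(y)/y$ increases somewhere when $T$ is small, which is a fold.

(iii) *The steady state solves the fixed point equation.* By Helly's theorem, every subsequence has a further subsequence along which $\mu_N$ converges pointwise to a nondecreasing function $\mu\ge P(0)$. Let $c>0$ be a continuity point of $\mu$. Theorem 2 gives $x(c)\to\mu(c)$ in probability.

Let $x^+$ and $x^-$ be the steady state activities with neuron 1 clamped on and off. By Lemma 2, they lie stochastically between $x(c-\epsilon)-\epsilon$ and $x(c+\epsilon)+\epsilon$, up to probability $o(1)$. So they also converge to $\mu(c)$.

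With common noise, the two clamped processes bound the original one at all times. Because $r=0$, both are independent of the synapses into neuron 1 and of its noise. Its firing probability therefore lies between the two values

$$\mathbb E\,P\big(\mathrm{Bin}(Nx^\pm,\rho)\big)+O(1/N),$$

which both tend to $\phi(c\mu(c))$. By symmetry this firing probability equals $\mathbb E\,x(c)$. Thus $y(c)=c\mu(c)$ satisfies $g(y(c))=c$ at every continuity point.

(iv) *Selection of the branch.* Without a fold this identifies $\mu$, and (a) follows.

With a fold, $y(c)$ is strictly increasing, so at most one continuity point has $y(c)\in[y_1,y_2]$. Hence there is $c_*\in[c_-,c_+]$ such that $\mu$ is the lowest fixed point for $c<c_*$ and the highest for $c>c_*$. The nonrandom numbers

$$\sup\{c:c\mu_N(c)\le(y_1+y_2)/2\}$$

converge to $c_*$ along the subsequence. Let $c_N$ be the nearest point of $[c_-,c_+]$ to this number. Since the initial subsequence was arbitrary, Theorem 2 gives (b). The jump is at least $(y_2-y_1)/c_+$. ∎

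***Symmetric networks—*** For $r=1$ and integer $\theta\ge2$ we can locate the transition as $T\to0$. Put $w(S)=e(S)-\theta|S|$. The edges of a graph can be oriented with all in-degrees at most $\theta$ exactly when $w(S)\le0$ for all $S$ [13]. There is a constant $c^{\rm or}_\theta$ such that the random graph has this property whp for $c<c^{\rm or}_\theta$, and lacks it whp for $c>c^{\rm or}_\theta$ [14]. For example, $c^{\rm or}_2\approx3.588$.

**Theorem 4.** *For $r=1$ and integer $\theta\ge2$, the transition point of Theorem 1 satisfies*

$$\lim_{T\to0}\ \limsup_{N\to\infty}\,|c_N-c^{\rm or}_\theta|=0 .$$

*Proof.* We may take $C_0>c^{\rm or}_\theta+1$. In the steady state, two successive active sets $S,S'$ have weight [15]

$$\exp\big\{\beta\,[\,e(S\to S')-\theta|S|-\theta|S'|\,]\big\}.$$

Indeed, this weight is symmetric in $S,S'$, and its conditional law given $S$ is (1). By (8), the expression in square brackets is at most $w(S\cup S')+w(S\cap S')$. For $S'=S$ it equals $2w(S)$.

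Raising $c$ by $\epsilon$ adds, whp, at least $\kappa N$ edges to any previously chosen set of size at least $bN$, where $\kappa=\epsilon b^2/4$.

First let $c+\epsilon<c^{\rm or}_\theta$. Whp $w\le0$ on all sets. Also $w(S)\le-\kappa N$ whp for all $|S|\ge bN$, since otherwise the added edges would destroy orientability below the threshold. Pairs with $|S|>bN$ thus have total weight at most $4^Ne^{-\beta\kappa N}$, while the empty pair has weight one. For small $T$ we get $x\le b$ whp, so $c_N\ge c$.

Next let $c-\epsilon>c^{\rm or}_\theta$, with $c\le C_0$. At $c-\epsilon$, whp some set has $w(S)>0$, and (9) forces $|S|\ge bN$. At $c$ this set has $w(S)\ge\kappa N$, so the total weight is at least $e^{2\beta\kappa N}$.

By (5), pairs with $|S|\le uN$ have total weight at most $4^N\exp[\beta(C+1)\sqrt{2u}\,N]$. For small $T$ this is negligible, since $u\to0$. By (10), $x>b$ whp, so $c_N\le c$. ∎

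Reciprocity therefore moves the transition, an effect absent from the mean field map. For $\theta=2$, the value used in Ref. [1], the zero temperature limit $\phi_0$ of $\phi$ satisfies

$$\frac y4-\phi_0(y)\ \ge\ e^{-y}\Big(\frac y4-\frac{y^3}{24}+\frac{y^5}{480}\Big)=\frac{y\,e^{-y}}{480}\big[(y^2-10)^2+20\big]>0$$

for $y>0$. At small $T$, all fixed points with $c\le4$ consequently lie below $b$. By Theorem 3, a fully asymmetric network has $\liminf_Nc_N\ge4$, while a symmetric one jumps near $3.588$.

These results establish the first order transition of Ref. [1] for quenched excitatory networks of any reciprocity, together with the scaling $\rho_c\sim1/N$ suggested there. They also make precise its account of why intermediate levels of sustained activity are hard to obtain: by Theorem 1 and (10), activities between $u$ and $b$ have vanishing steady state probability at every mean degree.

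Several questions remain open. We have not shown that $c_N$ converges at fixed $T$, nor found the true width of the transition window. For $r>0$, the jump is proved only for $\theta\ge2$ and low temperature. Finally, the proofs use monotonicity and synchronous updating, so they do not cover inhibitory neurons or random sequential dynamics.

---

[1] A.-L. Barabási, *Dynamics of random networks: connectivity and first order phase transitions*, arXiv:cond-mat/9511052 (1995).

[2] B. Derrida, E. Gardner, and A. Zippelius, Europhys. Lett. **4**, 167 (1987).

[3] A. V. Goltsev, F. V. de Abreu, S. N. Dorogovtsev, and J. F. F. Mendes, Phys. Rev. E **81**, 061921 (2010).

[4] S. Janson, T. Łuczak, T. Turova, and T. Vallier, Ann. Appl. Probab. **22**, 1989 (2012).

[5] S. Marcus, A. M. Turner, G. Bunin, and B. Derrida, arXiv:2603.01008 (2026).

[6] S. Chatterjee and R. Durrett, Stochastic Process. Appl. **123**, 561 (2013).

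[7] D. Nam, arXiv:1907.05005 (2019).

[8] C. H. Bennett and G. Grinstein, Phys. Rev. Lett. **55**, 657 (1985).

[9] E. Friedgut, with an appendix by J. Bourgain, J. Amer. Math. Soc. **12**, 1017 (1999).

[10] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Sec. 10.5. The theorem is stated there for general finite product spaces, with the variance bounded below by an absolute constant. For general $\eta$, apply it to the OR (or the AND) of at most $1/\eta$ independent copies of $f$. This multiplies the influence by at most $1/\eta$, and a shift $\tau$ of the conditional mean requires a shift of at least $\eta\tau$ in one copy.

[11] A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008).

[12] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[13] S. L. Hakimi, J. Franklin Inst. **279**, 290 (1965).

[14] J. A. Cain, P. Sanders, and N. Wormald, in *Proc. 18th ACM-SIAM Symposium on Discrete Algorithms* (2007), p. 469; D. Fernholz and V. Ramachandran, *ibid.*, p. 459.

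[15] P. Peretto, Biol. Cybern. **50**, 51 (1984).
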